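# Heap Games, Digit Shifts and Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraenkel showed in 1998 that the $P$-positions of his two-parameter generalization of Wythoff's game can be read off from a numeration system: the smaller heap ends in an even number of zeros, and the larger is its left shift. We prove this for all values of the parameters by counting. Deleting a last digit gives the same one-line recursion for two functions, and their equality yields the theorem. The proof involves no carries, no case analysis of digit patterns, and no irrational numbers, substitutions or automata.

## 1. An Example

Write the positive integers with the bases $1,4,14,50,\dots$ and the digits $0,1,2,3$, where only $0$ or $1$ may stand immediately to the right of a $3$. Following Fraenkel [Fra98], call $x$ *evil* if its representation $R(x)$ ends in an even number of zeros. Let $L(x)$ be the number obtained by appending a zero to $R(x)$, and let $E(x)$ count the evil numbers among $1,\dots,x$.

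**Table 1.** The first few shifts and counts, with the evil numbers in bold.

| $x$ | **1** | **2** | **3** | 4 | **5** | **6** | **7** | 8 | **9** | **10** | **11** | 12 | **13** | **14** |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $R(x)$ | 1 | 2 | 3 | 10 | 11 | 12 | 13 | 20 | 21 | 22 | 23 | 30 | 31 | 100 |
| $L(x)$ | 4 | 8 | 12 | 14 | 18 | 22 | 26 | 28 | 32 | 36 | 40 | 42 | 46 | 50 |
| $E(x)$ | 1 | 2 | 3 | 3 | 4 | 5 | 6 | 6 | 7 | 8 | 9 | 9 | 10 | 11 |

The main theorem of [Fra98], its Theorem 3, says in this instance that the pairs $(x,L(x))$ with $x$ evil, namely $(1,4),(2,8),(3,12),(5,18),\dots$, are the nonzero $P$-positions of a certain game on two heaps. The hard part is to show that the $n$-th pair satisfies $L(x)=2x+2n$. Fraenkel does so by following the carries from each evil number to the next.

Table 1 suggests that $L(x)=2x+2E(x)$ for *every* $x$, evil or not. This stronger statement is easier to prove, because it permits an induction that deletes a digit instead of adding $1$.

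We recall the games in §2 and the numeration systems in §3. The proof of the main theorem is in §4. In §5 we recover the winning strategy, and in §6 we compare the argument with earlier work.

## 2. The Games and their Sequences

Fix positive integers $s,t$. Two players move alternately on two heaps of tokens. A move either lowers one heap by any positive amount, or lowers one heap by $k$ and the other by $l$, where

$$0<k\le l<sk+t. \tag{1}$$

A player who cannot move loses, and a *$P$-position* is one that is lost for the player about to move. Wythoff's game [Wyt07] is the case $s=t=1$, and §1 concerns $s=t=2$.

With $\operatorname{mex}S$ denoting the least nonnegative integer outside $S$, define

$$A_n=\operatorname{mex}\{A_i,B_i:0\le i<n\},\qquad B_n=sA_n+tn\qquad(n\ge0). \tag{2}$$

These pairs are the $P$-positions (see §5). The main theorem describes them without recursion.

## 3. The Numeration Systems

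Put $r=s+t-1$, so that $1\le s\le r$. The bases are

$$u_0=1,\qquad u_1=s+t,\qquad u_{i+1}=ru_i+su_{i-1}\quad(i\ge1). \tag{3}$$

They increase strictly. A word $d_{k-1}\dots d_1d_0$ with digits in $\{0,\dots,r\}$ is *legal* if $d_{i+1}=r$ implies $d_i<s$. Its *value* is $\sum d_iu_i$. This is the system $\mathcal U$ of [Fra98].

The following lemma is standard (cf. [Fra85]). We prove it to keep the paper self-contained.

**Lemma 1.** *The legal words of length $k$, listed in lexicographic order, have the values $0,1,\dots,u_k-1$.*

**Proof.** This is clear for $k=0,1$. For $k\ge2$, the list begins with the words $dw$, where $d<r$ and $w$ is any legal word of length $k-1$. By induction, their values are $0,\dots,ru_{k-1}-1$, in order.

The list ends with the words $rew$, where $e<s$ and $w$ is any legal word of length $k-2$. (Since $e<r$, the digit $e$ does not restrict $w$.) Their values are $ru_{k-1},\dots,ru_{k-1}+su_{k-2}-1=u_k-1$, in order. ∎

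So every $x\ge0$ has a legal representation $R(x)$, unique up to leading zeros, and numbers are compared by comparing their representations of equal length.

## 4. Counting Instead of Carrying

**Notation and Definitions.**

(a) Appending a zero to a legal word, or deleting its last digit, leaves it legal. Denote the numbers obtained from $R(x)$ in these two ways by $L(x)$ and $x'$. Thus, if $R(x)$ has digits $d_i$,

$$L(x)=\sum_{i\ge0}d_iu_{i+1},\qquad x'=\sum_{i\ge1}d_iu_{i-1},$$

and $x'<x<L(x)$ for $x>0$.

(b) A positive integer is *evil* if its representation ends in an even number of zeros, possibly none, and *old* otherwise. By definition, $L$ is a bijection from the evil numbers onto the old numbers.

(c) $E(x)$ is the number of evil numbers in $\{1,\dots,x\}$.

(d) $V_1<V_2<\cdots$ are the evil numbers, $V_0=0$, and $W_n=L(V_n)$.

**Lemma 2.** *For every $x\ge0$ we have $L(x)=sx+tE(x)$.*

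**Proof.** For words $z,w$ of equal length and any digit $d$, we have $z0\le wd$ lexicographically if and only if $z\le w$. So by Lemma 1, $L(v)\le x$ if and only if $v\le x'$. Hence exactly $E(x')$ of the numbers $1,\dots,x$ are old, that is,

$$E(x)+E(x')=x. \tag{4}$$

Now put $D(x)=L(x)-sx$. By (3),

$$D(x)+D(x')=d_0(u_1-su_0)+\sum_{i\ge1}d_i\,(u_{i+1}-su_i+u_i-su_{i-1})=\sum_{i\ge0}d_i\,tu_i=tx. \tag{5}$$

Thus $D$ and $tE$ satisfy the same recursion. Both vanish at $0$, and $x'<x$ for $x>0$, so $D=tE$ by induction. ∎

The main theorem now follows.

**Theorem 1** (Fraenkel [Fra98, Theorem 3])**.** *For all positive integers $s,t$ and all $n\ge0$, we have $(V_n,W_n)=(A_n,B_n)$.*

**Proof.** We check that $(V_n,W_n)$ satisfies (2), which has only one solution. Since $E(V_n)=n$, Lemma 2 gives $W_n=sV_n+tn$.

The number $V_n$ does not lie in $\{V_i,W_i:i<n\}$, since it exceeds the earlier $V_i$, and each $W_i$ is zero or old. On the other hand, every $y$ with $0\le y<V_n$ equals some $V_i$ or $W_i$, and then $V_i\le y<V_n$ forces $i<n$. Therefore $V_n=\operatorname{mex}\{V_i,W_i:i<n\}$. ∎

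## 5. Back to the Games

Theorem 1 does not depend on this section. For completeness we derive its consequences for the games, starting with the argument of [Fra98, Theorem 1]. Positions are unordered pairs.

**Theorem 2** (Fraenkel)**.** *The $P$-positions are the pairs $(A_n,B_n)$, $n\ge0$. Equivalently, they are $(0,0)$ and the pairs $(x,L(x))$ with $x$ evil.*

**Proof.** By Theorem 1 the two descriptions agree, both sequences increase strictly, and every nonnegative integer belongs to exactly one of the pairs.

I. *No move leads from one pair to another.* A move in one heap cannot do so, since distinct pairs share no entry. A move in both heaps from $(A_n,B_n)$ to the pair of index $m$ has $m<n$. It takes at most $A_n-A_m$ tokens from the first heap and at least $B_n-B_m\ge s(A_n-A_m)+t$ from the second, contrary to (1).

II. *From any other position $(x,y)$, $x\le y$, some move leads to a pair.* If $x=B_n$, lower $y$ to $A_n$. If $x=A_n$ and $y>B_n$, lower $y$ to $B_n$. There remains the case $x=A_n\le y<B_n$, in which $n>0$. Put

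$$m=\max\{0,\lfloor (y-sx)/t\rfloor\},\qquad k=x-A_m,\qquad l=y-B_m.$$

Then $m<n$, so $k>0$. Moreover, $l-sk=y-sx-tm<t$. Finally $l\ge k$: for $m=0$ this says $y\ge x$, and for $m>0$ we have $l-sk\ge0$. So (1) holds, and we can move to $(A_m,B_m)$. ∎

For fixed $s,t$, this strategy needs only $O(\log x)$ arithmetic operations. Since $u_{i+2}\ge2u_i$, the word $R(x)$ has $O(\log x)$ digits, and by Lemma 1 they are found by repeated division. They tell us whether $x$ is evil or old, and give its partner $L(x)$ or $x'$.

The last case of II also requires computing $A_m$ from its index $m$, where $0<m<n$. Now $A_m-1$ is the largest $z$ with $E(z)<m$, and $z<x$. By Lemma 2, a number $z$ with digits $d_i$ has

$$E(z)=\sum_i d_i\,\frac{u_{i+1}-su_i}{t}.$$

As $E$ is nondecreasing, Lemma 1 shows that the required $z$ is found in one pass. Start from a word of zeros as long as $R(x)$. From left to right, raise each digit as far as legality and the condition $E(z)<m$ allow.

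## 6. Epilogue

The theorems and the terms *evil* and *old* are Fraenkel's, as is the plan of verifying (2) for $(V_n,W_n)$. What has been replaced is the proof that $W_n=sV_n+tn$. In [Fra98] this takes two lemmas: one describes the addition of $1$ for two families of digit tails, and the other is an induction in three cases, with telescoping sums along those tails. Here the same work is done by (4) and (5).

The case $s=t=1$ is classical; see [YaYa67], [CSH72] and [Sil77]. The case $s=1$ is in [Fra82]. In these cases $A_n=\lfloor n\alpha\rfloor$ for a quadratic irrational $\alpha$, but no such formula exists for $s>1$ [Fra98, Theorem 2].

Shifting digits to the right is also an old device. It appears in [CSH72], and Meek and van Rees [MeRe84] and Letouzey [Let25] relate it to nested recursions of Hofstadter's type. For $s=t=1$ our $E$ is Hofstadter's function $G$, and Lemma 2 becomes the known identity $L(x)=x+G(x)$ (see [Let25]). Iterating (4) gives

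$$E(x)=x-x'+x''-\cdots,$$

the analogue of the familiar count $x-\lfloor x/2\rfloor+\lfloor x/4\rfloor-\cdots$ of the integers up to $x$ that end in an even number of binary zeros. We have not found this count used in an earlier proof of Theorem 1.

Two other approaches to games of this kind are current. One uses substitutions, as Duchêne and Rigo did for $s=1$; see the account in [FoRu19, §1]. For general $s$ the appropriate substitution is $a\mapsto a^rb$, $b\mapsto a^s$. A proof along these lines has to connect its fixed point with the recursion (2), with the numeration system (as in [DuTh89]), and with the parity of the number of final zeros. The other approach uses finite automata, as in [DPR14] and [ReRi25], and a machine verification treats one numeration system at a time. The proof in §4 covers all $s,t$ at once, using only the recurrence (3) and the lexicographic ordering of representations.
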